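\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\triv}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\down}{\big\downarrow}
\newcommand{\up}{\big\uparrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sylow branching coefficients at the prime 3]{A short proof of the positivity theorems for Sylow branching coefficients at the prime 3}
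\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Law's theorems on the characters of $S_n$ induced from linear characters of a Sylow $3$-subgroup. The proof assumes no earlier result on Sylow branching coefficients, and its only numerical input is five columns of the character table of $S_9$. It yields a single, slightly stronger statement, which also supplies some exceptional cases missing from one of the original theorems.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. The way in which the irreducible characters of $G$ decompose over $P$ reflects the structure of $G$. For example, Malle and Navarro \cite{MN} showed that $P$ is normal exactly when every irreducible constituent of $\triv_P\up^G$ has degree prime to $p$; see also \cite{GLLV}. The multiplicities
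\[ Z^\chi_\phi:=\langle\chi\down_P,\phi\rangle,\qquad \chi\in\Irr(G),\ \phi\in\Irr(P), \]
are known as \emph{Sylow branching coefficients}.

Now let $P_n$ be a Sylow $p$-subgroup of $S_n$, and let $\phi$ belong to the set $\Lin(P_n)$ of its linear characters. Label $\Irr(S_n)$ by the set $\cP(n)$ of partitions of $n$, and put
\[ \Omega(\phi):=\{\lambda\in\cP(n)\mid Z^\lambda_\phi>0\}. \]
This set is compared with the sets $\cB_n(t)$ of partitions of $n$ having at most $t$ rows and at most $t$ columns, by means of the numbers
\[ m(\phi):=\max\{t\le n\mid \cB_n(t)\subseteq\Omega(\phi)\},\qquad M(\phi):=\min\{t\mid\Omega(\phi)\subseteq\cB_n(t)\}. \]
Giannelli and Law found $\Omega(\triv_{P_n})$ for odd $p$ in \cite{GL1}. For $p\ge5$ they treated all linear characters in \cite{GL2} and all irreducible characters in \cite{GL3}. For $p=2$ there are partial results \cite{LO,V}. The prime $3$ is the subject of Law's article \cite{L}, which determines $\Omega(\phi)$ for the \emph{quasi-trivial} characters $\phi$, and $m(\phi)$ and $M(\phi)$ for all linear $\phi$.

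The proof in \cite{L} is the only one we know. It starts from direct computations in degrees up to $81$, sorts the linear characters of $P_{3^k}$ into twelve types, links eight inductive statements, and then multiplies the resulting sets case by case. It also relies on \cite{GL1,GL2} and on several theorems about plethysm coefficients.

The purpose of this article is to replace that analysis by one induction. Our main result, \textbf{Theorem~\ref{thm:main}}, attaches an explicit integer $N>n/2$ to each $\phi\in\Lin(P_n)$ and lists the partitions in $\cB_n(N)\setminus\Omega(\phi)$. For quasi-trivial $\phi$ this determines $\Omega(\phi)$ and gives \cite[Theorem 2.16]{L}. The remaining main results \cite[Theorems 2.18, 2.20 and 4.17]{L} follow from Theorem~\ref{thm:main}(a) and \textbf{Corollaries~\ref{cor:m} and~\ref{cor:c}}. The list of exceptions in \cite[Theorem 2.20]{L} turns out to be incomplete, and we prove that theorem in corrected form (see Remark~\ref{rem:compare}).

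The argument separates the \emph{thin} partitions, those not containing $(3,2,1)$, from all others. The thin ones are governed by a recursion for a polynomial in one variable. For the others we use the fact that they stay non-thin when boxes are added. In a Littlewood--Richardson product, a non-thin factor can therefore lend one or two boxes to the second factor, and these boxes fill the gaps in the set from which the second factor is taken. This gives one inclusion, Proposition~\ref{prop:absorb}, which holds for every linear character of $P_{3^k}$ and handles both wreath products and direct products.

\begin{remark}
Several ingredients come from \cite{GL1,GL2,L}, although we reprove what we use. These are the product $\star$, the special role of thin partitions, removal of the first row, the formula for $M(\phi)$, and the use of non-constant triples and of multiplicity two in Lemma~\ref{lem:triple}. Multiplicity two is carried along non-thin partitions, for one family of characters, in \cite[Lemma 3.12]{L}. Instances of gaps being filled under $\star$ appear in \cite[Lemma 3.3]{GL2} and \cite[Lemmas 2.35 and 2.36]{L}. The proof of Lemma~\ref{lem:skew}(b) adapts the standard irreducibility argument for skew modules of affine Hecke algebras \cite{C,R}. The new step is Proposition~\ref{prop:split}.\hfill$\lozenge$
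\end{remark}

Section~\ref{sec:prelims} fixes notation, states the results and proves the combinatorial lemmas. Section~\ref{sec:prime-power} treats the case where $n$ is a power of $3$, and Section~\ref{sec:all-n} the general case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelims}

From now on $p=3$. We identify a partition $\lambda$ with its Young diagram, write $\lambda'$ for its conjugate, and write $A^\circ$ for the closure of a set $A$ under conjugation. A \emph{line} of a partition or skew shape is one of its rows or columns, and a \emph{corner} of a partition is a removable box. Two distinct partitions are \emph{adjacent} if one arises from the other by moving a single box. A \emph{block} is a rectangle with at least two rows and at least two columns. No two blocks are adjacent.

The \emph{width} and \emph{depth} of $\lambda$ are
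\[ w(\lambda):=\max\{\lambda_1,\lambda_1'\},\qquad \delta(\lambda):=|\lambda|-w(\lambda). \]
Adding a box increases the depth by $0$ or $1$. A partition is \emph{thin} if it is a hook or has at most two rows or at most two columns; equivalently, if it does not contain $(3,2,1)$. We set
\[ \cK_n(c):=\{\lambda\in\cP(n)\mid \lambda\text{ is not thin and }\delta(\lambda)\ge c\}. \]

We use symmetric functions as in \cite[Chapter I]{Mac}, writing $\sch_\lambda$ for Schur functions, $\pw_r$ for power sums and $c^\lambda_{\mu\nu}$ for Littlewood--Richardson coefficients. The \emph{constituents} of a skew shape $\lambda/\mu$ are the partitions $\nu$ with $c^\lambda_{\mu\nu}>0$. For sets of partitions $A$ and $B$, let
\[ A\star B:=\{\lambda\mid c^\lambda_{\mu\nu}>0\text{ for some }\mu\in A,\ \nu\in B\}. \]
This product is commutative and associative. We omit the braces around singletons.

%========================================================================
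\subsection{Wreath products}
Let $\phi_0=\triv,\phi_1,\phi_2$ be the linear characters of $C_3$. For a linear character $\phi$ of a subgroup $H\le S_a$, let $\cX(\phi;\phi_x)$ be the character $(h_1,h_2,h_3;g)\mapsto\phi(h_1h_2h_3)\phi_x(g)$ of $H\wr C_3$. If $\phi\up^{S_a}$ has Frobenius characteristic $F$, then that of $\cX(\phi;\phi_x)\up^{S_{3a}}$ is the plethysm of the characteristic of $\phi_x\up^{S_3}$ with $F$ \cite[Chapter I, \S8 and Appendix A]{Mac}, namely
\[ \Theta_x(F):=\tfrac13\big(F^3+\varepsilon_x\,\pw_3[F]\big),\qquad \varepsilon_0=2,\quad \varepsilon_1=\varepsilon_2=-1. \]
Here $\pw_3[F]$ is obtained from $F$ by cubing each variable. The operators $\Theta_0$ and $\Theta_1$ are plethysm by $\sch_{(3)}+\sch_{(1^3)}$ and by $\sch_{(2,1)}$, so they preserve Schur positivity.

\begin{lemma}\label{lem:triple}
Let $F$ be a sum of Schur functions in which $\mu,\nu,\rho$ occur, and let $\lambda\in\mu\star\nu\star\rho$. If $\mu,\nu,\rho$ are not all equal, then $\lambda$ occurs in $\Theta_x(F)$. If $\mu$ occurs at least twice in $F$, then $\lambda$ occurs at least twice in $\Theta_x(F)$.
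\end{lemma}

\begin{proof}
Write $F=\sum_i\sch_{\mu^i}$, with repetitions. Then
\begin{equation}\label{eq:expand}
\Theta_x(F)=\sum_i\Theta_x(\sch_{\mu^i})+\sum_{(i,j,k)}\sch_{\mu^i}\sch_{\mu^j}\sch_{\mu^k},
\end{equation}
where $(i,j,k)$ runs over the non-constant triples of indices up to rotation. Let $z_\mu,z_\nu,z_\rho$ be the multiplicities in $F$. The term $\sch_\mu\sch_\nu\sch_\rho$ appears in the second sum at least $z_\mu z_\nu z_\rho$ times if $\mu,\nu,\rho$ are not all equal, and $(z_\mu^3-z_\mu)/3$ times if they are.
\end{proof}

%========================================================================
\subsection{The Sylow 3-subgroups of $S_n$}
We have $P_{3^{k+1}}=P_{3^k}\wr C_3$, and $P_n$ is the direct product of groups $P_{3^k}$ prescribed by the ternary expansion of $n$ \cite[Chapter 4]{JK}. The linear characters of $P_{3^k}$ are indexed by sequences $s$ of length $|s|=k$, through $\phi(\emptyset)=\triv_{P_1}$ and $\phi(sx)=\cX(\phi(s);\phi_x)$. Since $\Theta_1=\Theta_2$, we need only consider sequences of $0$s and $1$s. We write sequences as words, such as $110$ or $1^f0^g$, and keep parentheses for partitions.

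A character $\phi=\phi(s_1)\times\dots\times\phi(s_R)\in\Lin(P_n)$ is said to \emph{correspond to} the multiset $\{s_1,\dots,s_R\}$, in which no length occurs more than twice. Let $F_\phi=\sum_\lambda Z^\lambda_\phi\sch_\lambda$ be the characteristic of $\phi\up^{S_n}$. Writing $s$ in place of $\phi(s)$ in all notation, we have
\begin{equation}\label{eq:recursion}
F_\emptyset=\pw_1,\qquad F_{sx}=\Theta_x(F_s),\qquad F_\phi=F_{s_1}\cdots F_{s_R}.
\end{equation}
Thus $\Omega(\phi)=\Omega(s_1)\star\dots\star\Omega(s_R)$. As $P_n$ consists of even permutations, $Z^\lambda_\phi=Z^{\lambda'}_\phi$, so we may replace $\lambda$ by $\lambda'$ whenever convenient.

%========================================================================
\subsection{The main results}

\begin{definition}
Let $s\in\{0,1\}^k$ begin with exactly $f\ge0$ ones. Put
\[ d(s):=\sum_i 3^{k-i}, \]
where $i$ runs over the positions of the first $f+2$ ones of $s$, or of all its ones if there are fewer. If $\phi\in\Lin(P_n)$ corresponds to $\{s_1,\dots,s_R\}$, put $d(\phi):=\sum_i d(s_i)$ and $N(\phi):=n-d(\phi)$. A sequence is \emph{quasi-trivial} if it contains at most one $1$, and $\phi$ is \emph{quasi-trivial} if every $s_i$ is.
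\end{definition}

Note that $d(\phi)<n/2$, and that $\cB_n(N(\phi))$ consists of the partitions of depth at least $d(\phi)$. Define
\[ \cY_4=\{(2,2)\},\quad \cY_6=\{(3,2,1)\},\quad \cY_9=\{(8,1),(5,4),(4,3,2)\}^\circ,\quad \cY_{10}=\{(5,5)\}^\circ. \]
Let $\cY_d=\{(d-1,1)\}^\circ$ if $d=3^j$ with $j=1$ or $j\ge3$, and let $\cY_d$ be empty for all other $d$.

\begin{theorem}\label{thm:main}
Let $\phi\in\Lin(P_n)$ correspond to $\{s_1,\dots,s_R\}$, and let $d=d(\phi)$ and $N=N(\phi)$.
\begin{itemize}
\item[(a)] $M(\phi)=\sum_iM(s_i)$, where $M(0^k)=3^k$, and $M(s)=3^k-3^{k-i}$ if $s\in\{0,1\}^k$ has its first $1$ in position $i$. In particular, $\Omega(\phi)\subseteq\cB_n(N)$ if $\phi$ is quasi-trivial.
\item[(b)] Every thin partition in $\Omega(\phi)$ lies in $\cB_n(N)$.
\item[(c)] $\cB_n(N)\setminus\Omega(\phi)$ consists of the following partitions and their conjugates.
\begin{itemize}
\item[(E1)] $(N,\gamma)$ for $\gamma\in\cY_d$, if $\phi$ is quasi-trivial and the non-zero $d(s_i)$ form one of the multisets $\{3,1\}$, $\{3,3\}$, $\{9,1\}$ or $\{3^j\}$ with $j\ge1$.
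\item[(E2)] $(N-1,d+1)$ and $(N-1,1^{d+1})$, if $R=1$ and $s_1=1^f0^g$ with $f\ge0$ and $g\ge1$; when $g=2$, also $(\frac{n+1}2,\frac{n-1}2)$.
\item[(E3)] $(\frac n2,\frac n2)$, if $\phi$ corresponds to $\{1^i,1^f0\}$ or $\{1^i,1^f00\}$ with $i,f\ge0$.
\item[(E4)] $(3,2,1)$ if $\phi$ corresponds to $\{0,0\}$; $(4,3,2)$ for $\{00\}$; $(3,3,3)$ for $\{01\}$ and $\{11\}$; and $(4,4,4)$ for $\{00,1\}$.
\end{itemize}
\end{itemize}
\end{theorem}

We call the partitions listed in (c), and their conjugates, the \emph{exceptions} for $\phi$. Those in (E1) are non-thin of depth $d$. All others have depth greater than $d$; they are thin in (E2) and (E3), and non-thin in (E4).

\begin{corollary}\label{cor:m}
The value of $m(\phi)$ is given by the first line that applies:
\[ m(\phi)=\begin{cases}
2&\text{if $\phi$ corresponds to $\{0,0\}$, $\{01\}$ or $\{11\}$},\\
3&\text{if $\phi$ corresponds to $\{00\}$ or $\{00,1\}$},\\
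\frac n2-1&\text{in case \textup{(E3)}},\\
\frac{n-1}2&\text{in case \textup{(E2)} with $g=2$},\\
N-2&\text{in case \textup{(E2)}},\\
N-1&\text{in case \textup{(E1)}},\\
N&\text{otherwise}.
\end{cases} \]
\end{corollary}

\begin{corollary}\label{cor:c}
The set $\Omega_n:=\bigcap_{\phi\in\Lin(P_n)}\Omega(\phi)$ contains $\cB_n(\frac{2n}9)$ for all $n$, and contains $\cB_n(\frac n2-1)$ for $n\notin\{6,9,12\}$. Moreover $|\Omega_n|/|\cP(n)|\to1$ as $n\to\infty$.
\end{corollary}

\begin{remark}\label{rem:compare}
We compare these statements with the arXiv version of \cite{L}, where $N(\phi)$ has the same value as here.

(i) The quasi-trivial types $1$, $2$ and $31$ of \cite{L} have $d(s)=0$, $1$ and $3$ respectively. Types $30$ and $6$ have $d(s)=9$, and types $3$ and $5$ have $d(s)=3^j$ with $j\ge3$. A character in the set $\Psi_2$ of \cite{L} contributes the multiset $\{1\}$ to (E1), and one in $\Psi_1$ contributes $\{3\}$, $\{3,1\}$ or $\{3,3\}$. So the conditions in the fourth case of \cite[Theorem 2.16]{L} enumerate the ways in which (E1) can arise. For quasi-trivial $\phi$ and $n\ge27$, other exceptions occur only for $\{0^k\}$, $\{10^{k-1}\}$, $\{100,\emptyset\}$ and $\{100,1\}$, which fall under the first three cases of that theorem. The third case is left there as a product $\Omega(100)\star\Omega(\psi)$, which Theorem~\ref{thm:main} evaluates.

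(ii) Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:m} agree with \cite[Theorems 2.18 and 2.20]{L}, with one difference. For $n\ge27$, the second of these theorems records (E3) only for $\{1^i,1^f0\}$ with $i\ge3$ and $f\ne1$. The other instances must be added. For example, let $\phi=\phi(110)\times\triv_{P_1}$. The character $\chi^{(14,14)}$ restricts to $\chi^{(14,13)}$, and $(14,13)\notin\Omega(110)$, as is also recorded in \cite[Section 3]{L}. Hence $m(\phi)\le13$, whereas \cite[Theorem 2.20]{L} gives $m(\phi)=N(\phi)=16$.\hfill$\lozenge$
\end{remark}

%========================================================================
\subsection{Representation theory of $S_n$ and skew shapes}

Let $F\ne0$ be a homogeneous sum of Schur functions, and regard $F(y,x_1,x_2,\dots)$ as a polynomial in $y$. Write $\overline F$ for its leading coefficient. By the tableau formula, $\sch_{(i,\alpha)}$ has degree $i$ in $y$ and $\overline{\sch_{(i,\alpha)}}=\sch_\alpha$. So the degree of $F$ in $y$ is the largest first part $M$ of a partition occurring in $F$, and $\overline F=\sum_\gamma\langle F,\sch_{(M,\gamma)}\rangle\sch_\gamma$. Degrees add and leading coefficients multiply. In particular, if $(i,\alpha)$ and $(j,\beta)$ are partitions, then
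\begin{equation}\label{eq:firstrow}
c^{(i+j,\gamma)}_{(i,\alpha),(j,\beta)}=c^\gamma_{\alpha\beta}.
\end{equation}

\begin{lemma}\label{lem:skew}
Let $E$ be a skew shape with $m\ge1$ boxes.
\begin{itemize}
\item[(a)] The partition with the same row lengths as $E$, and the partition with the same column lengths as $E$, are constituents of $E$.
\item[(b)] Any two constituents of $E$ are joined by a chain of constituents, each adjacent to the next.
\item[(c)] If no line of $E$ has more than $u$ boxes, where $u>m/2$ is an integer, then $E$ has a constituent of width at most $u$.
\item[(d)] If a block $\nu$ is a constituent of $E$, but $E$ is not a block, then $E$ has a constituent adjacent to $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Writing $1,2,3,\dots$ down each column gives a Littlewood--Richardson filling. This proves the second assertion, and the first follows by conjugation.

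(b) We use Young's orthogonal form \cite{JK,OV}. There is an $S_m$-module $V$ with characteristic $\sch_E$ and a basis $v_T$ indexed by the standard tableaux of shape $E$, on which $\sigma_i=(i,i+1)$ acts by
\[ \sigma_iv_T=r^{-1}v_T+\sqrt{1-r^{-2}}\;v_{\sigma_iT},\qquad r=c_T(i+1)-c_T(i). \]
Here $c_T(i)$ is the content of the box containing $i$, and the second term is non-zero exactly when $\sigma_iT$ is standard. Define $X_iv_T=c_T(i)v_T$. Then $X_i=\sigma_iX_{i+1}\sigma_i-\sigma_i$, and $X_m$ commutes with $S_{m-1}$.

Let $U$ be the sum of the isotypic components of $V$ for all constituents joined to a given one. By the branching rule, $U$ and $V/U$ have no common constituent over $S_{m-1}$. Hence $X_m$ preserves $U$, and then so does every $X_i$. A standard tableau is determined by its sequence of contents, so $U$ is spanned by some of the $v_T$. Any two standard tableaux of shape $E$ are linked by transpositions $\sigma_i$ through standard tableaux. Therefore $U=V$.

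(c) By (a) and (b) there is a chain from a constituent with first row at most $u$ to one with first column at most $u$. Let $\nu$ be its last term with $\nu_1\le u$. If $\nu$ ends the chain, we are done. Otherwise $\nu_1=u$, and so $\nu_1'\le m-u+1\le u$.

(d) If $\nu$ were the only constituent, then by (a) the shapes $E$ and $\nu$ would have equally many non-empty rows, non-empty columns and boxes, making $E$ a block. Now apply (b).
\end{proof}

If $\lambda/\alpha$ is a block with top left box $(i,j)$, then this box is addable to $\alpha$, and $\alpha_i=\alpha_{i+1}$ and $\alpha'_j=\alpha'_{j+1}$. It follows that
\begin{equation}\label{eq:noblock}
\text{$\lambda/(2,1)$ and $\lambda/(4,2,1,1)$ are never blocks.}
\end{equation}

%========================================================================
\subsection{Further combinatorics of Littlewood--Richardson coefficients}

Multiplying by $(1)$ adds a box in all possible ways. Since $\star$ is commutative and associative, we obtain the following rule for lending boxes. For partitions $\alpha\subseteq\kappa\subseteq\lambda$,
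\begin{equation}\label{eq:lend}
\text{if a constituent of $\kappa/\alpha$ contains $\nu$, then $\lambda\in\mu\star\nu$ for some $\mu\supseteq\alpha$.}
\end{equation}
Indeed, in this situation $\lambda\in\alpha\star(1)\star\dots\star(1)\star\nu$.

\begin{definition}
Let $0\le e<b/2$. A set $B\subseteq\cP(b)$ is \emph{$e$-dense} if every partition of $b+1$ which has depth at least $e$ and is not a block contains a member of $B$.
\end{definition}

\begin{lemma}\label{lem:fill}
Let $B\subseteq\cP(b)$ be $e$-dense, and let $E$ be a skew shape with at most $|E|-e$ boxes in each line. Suppose that $|E|=b+2$, or that $|E|=b+1$ and $E$ is not a block. Then some constituent of $E$ contains a member of $B$. In particular, if $e=0$ then $\cP(m)\star B=\cP(m+b)$ for all $m\ge2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:skew}(c), $E$ has a constituent $\eta$ of depth at least $e$.

Let $|E|=b+1$. We are done unless $\eta$ is a block, in which case $w(\eta)\le|E|/2<|E|-e$. Lemma~\ref{lem:skew}(d) then gives an adjacent constituent, which has depth at least $e$ and is not a block.

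Let $|E|=b+2$. It suffices to remove a corner from $\eta$ so as to leave a non-block of depth at least $e$. If $\delta(\eta)=e$, shorten the longest line; it still holds more than half of the boxes. If $\delta(\eta)>e$, every removal leaves depth at least $e$. Two different removals give adjacent partitions, which are not both blocks. If there is only one corner, then $\eta$ is a rectangle and the removal does not give a block.

For the last statement, let $\lambda\vdash m+b$, take for $E$ any partition of $b+2$ inside $\lambda$, and apply \eqref{eq:lend}.
\end{proof}

\begin{proposition}\label{prop:split}
If $B\subseteq\cP(b)$ is $e$-dense and $4\le c<a/2$, then $\cK_{a+b}(c+e)\subseteq\cK_a(c)\star B$.
\end{proposition}

\begin{proof}
Let $\lambda\in\cK_{a+b}(c+e)$. We lend $j$ boxes, where $j=1$ if $\lambda$ has only one box outside its first row and column, and $j=2$ otherwise. Put $t=a-c-j$ and $u=b-e+j$. Then
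\[ t\ge3,\qquad w(\lambda)\le t+u,\qquad |\lambda|<2(t+u),\qquad a-j\le 2t-1+j,\qquad b+j<2u. \]
Call a partition $\alpha$ \emph{admissible} if $(3,2,1)\subseteq\alpha\subseteq\lambda$, $w(\alpha)\le t$, $|\alpha|\ge a-j$, and no line of $\lambda/\alpha$ has more than $u$ boxes.

\smallskip
\noindent\emph{Step 1. The intersection $\rho$ of $\lambda$ with the $t\times t$ square is admissible.}
The first two conditions are clear. Each of the first $t$ rows of $\lambda/\rho$ has at most $u$ boxes. A later row with more than $u$ boxes would give $|\lambda|\ge(t+1)(u+1)\ge2(t+u)$. The same holds for columns.

It remains to bound $|\rho|$. If $\lambda_2>t$ or $\lambda'_2>t$, then $\rho$ contains $(t,t,1)$ or its conjugate, so $|\rho|\ge2t+1\ge a-j$. Otherwise $\rho$ contains every box of $\lambda$ outside the first row and column. If both of these lines are longer than $t$, then $|\rho|\ge2t-1+j\ge a-j$. If not, $\lambda/\rho$ lies in one line, so $|\rho|\ge a+b-u\ge a-j$.

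\smallskip
\noindent\emph{Step 2. A minimal admissible $\alpha$ has size $a-j$.}
Suppose $|\alpha|>a-j$. Then $|\lambda/\alpha|\le2u-2$, so at most one line of $\lambda/\alpha$ has exactly $u$ boxes. By minimality, every corner of $\alpha$ outside $(3,2,1)$ lies in the row or column of such a line. Such a corner exists because $|\alpha|>6$. So there is exactly one, say $(i,x)$, and after conjugating we may assume that row $i$ of $\lambda/\alpha$ has $u$ boxes.

Now $\alpha$ is the union of the diagrams $(3,2,1)$ and $(x^i)$, where $i+x\ge5$. If $i\ge2$, then $\alpha_{i-1}=x$, so row $i-1$ of $\lambda/\alpha$ has at least $u$ boxes too. If $i=1$, then $|\alpha|\le t+3<t+c=a-j$. Both are contradictions.

\smallskip
\noindent\emph{Step 3.}
For this $\alpha$ we have $\delta(\alpha)\ge c$ and $|\lambda/\alpha|=b+j=u+e$. If $j=1$, then $\lambda/\alpha$ lies in the first row and column, so it is not a block. By Lemma~\ref{lem:fill} and \eqref{eq:lend}, $\lambda\in\mu\star B$ for some $\mu\supseteq\alpha$ of size $a$. Every such $\mu$ lies in $\cK_a(c)$.
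\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The prime power case}\label{sec:prime-power}

In this section we prove Theorem~\ref{thm:main} for $R=1$. Call a sequence $s$ \emph{settled} if Theorem~\ref{thm:main}(c) holds for $\phi(s)$. By \eqref{eq:recursion} we have $F_\emptyset=\sch_{(1)}$, $F_0=\sch_{(3)}+\sch_{(1^3)}$, $F_1=\sch_{(2,1)}$ and
\begin{align*}
81F_{00}&=\pw_1^9+6\pw_1^6\pw_3+12\pw_1^3\pw_3^2+26\pw_3^3+36\pw_9,\\
81F_{01}&=\pw_1^9+6\pw_1^6\pw_3+12\pw_1^3\pw_3^2-\pw_3^3-18\pw_9,\\
81F_{10}&=\pw_1^9-3\pw_1^6\pw_3+3\pw_1^3\pw_3^2+17\pw_3^3-18\pw_9,\\
81F_{11}&=\pw_1^9-3\pw_1^6\pw_3+3\pw_1^3\pw_3^2-10\pw_3^3+9\pw_9.
\end{align*}
Inserting the character values of $S_9$ gives Table~\ref{table:nine}. It shows that all sequences of length at most $2$ are settled.

\begin{table}[ht]
\centering
\small
$\begin{array}{l|rrrrr|cccc}
\hline
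&\multicolumn{5}{c|}{\chi^\lambda\text{ on cycle type}}&\multicolumn{4}{c}{Z^\lambda_s\text{ for }s=}\\
\lambda&(1^9)&(3,1^6)&(3^2,1^3)&(3^3)&(9)&00&01&10&11\\
\hline
(9)&1&1&1&1&1&1&0&0&0\\
(8,1)&8&5&2&-1&-1&0&1&0&0\\
(7,2)&27&9&0&0&0&1&1&0&0\\
(7,1,1)&28&10&1&1&1&2&1&0&0\\
(6,3)&48&6&0&3&0&2&1&1&0\\
(6,2,1)&105&15&-3&-3&0&1&2&0&1\\
(6,1^3)&56&11&2&2&-1&2&2&1&0\\
(5,4)&42&0&3&-3&0&0&1&0&1\\
(5,3,1)&162&0&0&0&0&2&2&2&2\\
(5,2,2)&120&0&-3&3&0&2&1&2&1\\
(5,2,1,1)&189&9&0&0&0&3&3&2&2\\
(5,1^4)&70&10&4&-2&1&2&2&0&1\\
(4,4,1)&84&-6&3&3&0&2&1&2&1\\
(4,3,2)&168&-15&0&-3&0&0&1&2&3\\
(4,3,1,1)&216&-9&0&0&0&2&2&3&3\\
(3,3,3)&42&-6&0&6&0&2&0&2&0\\
\hline
\end{array}$
\medskip
\caption{The partitions of $9$, up to conjugation.}\label{table:nine}
\end{table}

We begin with the thin partitions. For any $\phi\in\Lin(P_n)$ and $0\le j\le n/2$, write $z_j=Z^{(n-j,j)}_\phi$, and put
\[ Q_\phi(q):=F_\phi(1,q,0,0,\dots)=\sum_jz_j\,(q^j+q^{j+1}+\dots+q^{n-j}),\qquad W(\phi):=\{n-2j\mid z_j>0\}. \]
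Thus $W(\phi)$ records the row differences of the partitions in $\Omega(\phi)$ with at most two rows. By the Clebsch--Gordan rule, the product of two such partitions with differences $i$ and $j$ contains exactly the differences $|i-j|,|i-j|+2,\dots,i+j$.

The same numbers determine the hooks. The hook characters are the exterior powers of $\chi^{(n-1,1)}$. So if $g\in S_n$ has cycle lengths $r_1,r_2,\dots$, all odd, then
\[ (1+q)\sum_j\chi^{(n-j,1^j)}(g)\,q^j=\prod_i(1+q^{r_i})=\prod_i\pw_{r_i}(1,q). \]
Averaging against $\phi$ over $P_n$ gives $(1+q)\sum_jZ^{(n-j,1^j)}_\phi q^j=Q_\phi(q)$. Multiplying by $1-q$ and comparing coefficients, we find
\begin{equation}\label{eq:hooks}
Z^{(n-j,1^j)}_\phi=z_j+z_{j-2}+z_{j-4}+\cdots\qquad(j<n/2).
\end{equation}

\begin{proposition}\label{prop:thin}
Let $s\in\{0,1\}^k$ and $h=h(s):=3^k-2d(s)$. Then $W(s)=\{1,3,\dots,h\}$, except that $h-2$ is omitted if $s=1^f0^g$ with $g\ge1$, and $1$ is also omitted if $g=2$. Parts (b) and (c) of Theorem~\ref{thm:main} hold for $\phi(s)$ and all thin partitions.
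\end{proposition}

\begin{proof}
By \eqref{eq:recursion}, $Q_{sx}(q)=\frac13\big(Q_s(q)^3+\varepsilon_xQ_s(q^3)\big)$. Since $Q_1=qQ_\emptyset$, it follows that $Q_{1s}=q^{3^{|s|}}Q_s$. So prefixing a $1$ changes neither $W(s)$ nor $h(s)$. As $W(\emptyset)=\{1\}$, in finding $W(s)$ we may assume that $s$ begins with $0$.

Write $Q_s=q^D(A+Bq+Cq^2+\cdots)$ with $A>0$, so that $z_D=A$ and $z_{D+1}=B-A$. Then
\[ Q_{sx}=q^{3D}\Big(\tfrac13(A^3+\varepsilon_xA)+A^2B\,q+(A^2C+AB^2)\,q^2+\cdots\Big). \]
Thus $D$ becomes $3D+1$ if $A=x=1$, and $3D$ otherwise. Read $s$ from left to right.
\begin{itemize}
\item After the initial run $0^g$ we have $D=0$ and $(A,B,C)=(1,1,g)$.
\item The first $1$ gives $(A,B)=(1,g+1)$, and further zeros do not change this pair.
\item The second $1$ replaces $(1,B)$ by $(B,C+B^2)$. Now $B>A\ge2$, and this persists under all further letters.
\end{itemize}
Hence $D=d(s)$ and $\max W(s)=h$, and $h-2\in W(s)$ if and only if $s$ contains a $1$.

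For the values below $h-2$ we use induction on $k$, starting from $W(0)=\{3\}$, $W(00)=\{3,5,9\}$ and $W(01)=\{1,3,5,7\}$. Let $k\ge2$. Then $h$ and $h-4$ lie in $W(s)$. Lemma~\ref{lem:triple}, applied to the partitions with differences $h,h,h-4$, shows that $W(sx)\supseteq\{1,3,\dots,3h-4\}$. This suffices because $h(sx)\le3h$.

For arbitrary $s$, with $d=d(s)$, we now know that $z_j=0$ for $j<d$, that $z_d>0$, and that $z_{d+3}>0$ whenever $d+3<3^k/2$. By \eqref{eq:hooks}, the hooks missing from $\Omega(s)$ are those of depth less than $d$, together with those of depth $d+1$ when $z_{d+1}=0$. This gives (b) and (E2).
\end{proof}

\begin{lemma}\label{lem:top}
We have $M(0^k)=3^k$ and $\overline{F_{0^k}}=1$. If $s=0^i1r$ has length $k$, then $M(s)=3^k-3^{|r|}$ and $\overline{F_s}=F_r$.
\end{lemma}

\begin{proof}
The number $M(s)$ is the degree of $F_s$ in $y$. The preceding proof gives $(D,A)=(0,1)$ for $s=0^k$, and $(D,A)=(1,1)$ for $s=0^i1$. This proves the first statement, and the second for $r=\emptyset$. If $\overline{F_s}=F_r$, then the coefficient of $y^{3M(s)}$ in $\Theta_x(F_s)$ is $\Theta_x(F_r)=F_{rx}\ne0$, and no higher power occurs. The result follows by induction on $|r|$.
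\end{proof}

We now turn to the non-thin partitions.

\begin{lemma}\label{lem:dense}
Let $s$ be settled. Put $e=d(s)+1$ if \textup{(E1)} applies to $\phi(s)$, and $e=d(s)$ otherwise. Then $\Omega(s)$ is $e$-dense.
\end{lemma}

\begin{proof}
Let $b=3^{|s|}$, $d=d(s)$ and $N=b-d$. In case (E1) we have $b\ge9$ and $d\le b/3$, so $e<b/2$ always. Let $\eta\vdash b+1$ be a non-block of depth at least $e$.

If $\delta(\eta)=d$, then (E1) does not apply. Shortening the longest line gives a partition of depth $d$, which therefore lies in $\Omega(s)$.

If $\delta(\eta)>d$, then $\eta$ is not a rectangle. Removing either of two corners gives two adjacent partitions in $\cB_b(N)$, and we are done unless both are exceptions. In the list for $R=1$ the only adjacent pairs are, up to conjugation, $(4,3,2),(3,3,2,1)$ and $(N,4,3,2),(N,3,3,2,1)$. In these cases $\eta$ is $(4,3,2,1)$ or $(N,4,3,2,1)$. It then contains $(4,3,1,1)$ or $(N,4,3,1,1)$, which is not an exception.
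\end{proof}

\begin{proposition}\label{prop:absorb}
Suppose that $s$ and all shorter sequences are settled, and let $b=3^{|s|}$. If $4\le c<a/2$, then
\[ \cK_{a+b}\big(c+d(s)\big)\subseteq\cK_a(c)\star\Omega(s). \]
\end{proposition}

\begin{proof}
Let $d=d(s)$ and let $\lambda$ belong to the left-hand side. By Lemma~\ref{lem:dense} and Proposition~\ref{prop:split}, we may assume that (E1) applies and that $\delta(\lambda)=c+d$. So $s=0^i10^j$ with $d=3^j$, and we may take $\lambda=(a+b-c-d,\gamma)$ with $\gamma\supseteq(2,1)$.

Choose $\kappa$ of size $d+4$ with $(2,1)\subseteq\kappa\subseteq\gamma$. The set $\Omega(0^j)$ is $0$-dense by Lemma~\ref{lem:dense}, and $\kappa/(2,1)$ is not a block by \eqref{eq:noblock}. Lemma~\ref{lem:fill} and \eqref{eq:lend} give $\gamma\in\alpha\star\beta$ with $(2,1)\subseteq\alpha\vdash c$ and $\beta\in\Omega(0^j)$. Then $\lambda\in(a-c,\alpha)\star(b-d,\beta)$ by \eqref{eq:firstrow}. The first factor lies in $\cK_a(c)$, and the second lies in $\Omega(s)$ by Lemma~\ref{lem:top}.
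\end{proof}

Let $\Omega^{(2)}(s):=\{\lambda\mid Z^\lambda_s\ge2\}$. Table~\ref{table:nine} shows that $\cK_9(4)\subseteq\Omega^{(2)}(10)$. This fails for the other sequences $r$ of length $2$, but for these $\Omega^{(2)}(r)$ still contains
\[ \cG:=\{(5,3,1),(5,2,1,1),(4,3,1,1)\}^\circ. \]
The next lemma lets us start the induction from $\cG$.

\begin{lemma}\label{lem:nine}
Let $s$ be settled, with $s=11$ or $d(s)\le1$. Let $b=3^{|s|}$, $d=d(s)$ and $\lambda\in\cK_{9+b}(4+d)$.
\begin{itemize}
\item[(a)] $\lambda\in\cG\star\Omega(s)$, unless $\lambda\in\{(4,4,2),(4,3,3),(4,4,4)\}^\circ$, or $d=0$ and $\lambda\in\{(b+5,2,2)\}^\circ$.
\item[(b)] For $r\in\{00,01,11\}$, we have $\lambda\notin\Omega(r)\star\Omega(s)$ if and only if $(r,s)=(00,1)$ and $\lambda\in\{(4,4,4)\}^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose first that $\lambda\supseteq(4,2,1,1)$, and let $E=\lambda/(4,2,1,1)$, of size $b+1$. Its first row has at most $b+1-d$ boxes. A later row with $l$ boxes lies below one with at least $l-2$, so $l\le\frac{b+3}2\le b+1-d$. The same holds for columns. By Lemma~\ref{lem:dense} and \eqref{eq:noblock}, Lemma~\ref{lem:fill} applies to $E$ and $\Omega(s)$. So \eqref{eq:lend} gives $\lambda\in\mu\star\Omega(s)$ with $(4,2,1,1)\subseteq\mu\vdash9$, and every such $\mu$ is in $\cG$.

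Otherwise we may assume that $\lambda$ has exactly three rows. If $\lambda\not\supseteq(5,3,1)$, then $\lambda_1\le4$ or $\lambda_2=2$, which gives the listed partitions. So let $E=\lambda/(5,3,1)$, of size $b$. Its first row has at most $b-d$ boxes, and as before its other rows have at most $\frac{b+1}2\le b-d$. A column with $l$ boxes forces $b\ge l^2$, so the same bound holds for columns. By Lemma~\ref{lem:skew}(c), $E$ has a constituent $\nu$ of depth at least $d$.

Suppose $\nu\notin\Omega(s)$. Then $\nu$ is one of the exceptions $(b-1,1)$, $(5,4)$, $(4,3,2)$, $(3,3,3)$, and every adjacent partition with at most three rows lies in $\Omega(s)$. By Lemma~\ref{lem:skew}(b) we are done unless $\nu$ is the only constituent. In that case, by Lemma~\ref{lem:skew}(a), the parts of $\nu$ are the row lengths of $E$, and one row meets every non-empty column. This must be the lowest non-empty row, so all non-empty rows end in the same column. Consecutive parts of $\nu$ then differ by $2$, which is false for all four partitions.

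(b) Use (a) and Table~\ref{table:nine}. We have $(b+5,2,2)\in(5,2,2)\star(b)$, $(4,4,2)\in(4,4,1)\star(1)$ and $(4,4,4)\in(4,4,1)\star(3)$. The partition $(4,3,3)$ contains both $(4,3,2)$ and $(3,3,3)$. Finally $(4,4,4)/(2,1)$ is a rotated copy of $(4,3,2)$, which is therefore its only constituent.
\end{proof}

For $|s|=k\ge2$, put $c(s):=\max\{4,d(s)+1\}$ if $s$ is quasi-trivial, and $c(s):=d(s)$ otherwise. Then $4\le c(s)<3^k/2$, and $c(s)=4$ when $k=2$.

\begin{theorem}\label{thm:prime-power}
Every sequence $s\in\{0,1\}^k$ is settled. If $k\ge3$ or $s=10$, then $\cK_{3^k}(c(s))\subseteq\Omega^{(2)}(s)$.
\end{theorem}

\begin{proof}
We have checked this for $k\le2$. Assume it for all lengths up to some $k\ge2$. Let $|s|=k$ and $x\in\{0,1\}$, and put $a=3^k$, $c=c(s)$ and $d=d(s)$.

\smallskip
\noindent\emph{Step 1.} We have $\cK_{2a}(c+d)\subseteq\Omega^{(2)}(s)\star\Omega(s)$. For $k\ge3$ or $s=10$ this follows from Proposition~\ref{prop:absorb}. For $s\in\{00,01,11\}$ it follows from Lemma~\ref{lem:nine}(a), since $(14,2,2)\in(5,2,2)\star(9)$ and $(5,2,2)\in\Omega^{(2)}(00)$. Proposition~\ref{prop:absorb} and Lemma~\ref{lem:triple} now give
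\[ \cK_{3a}(c+2d)\subseteq\cK_{2a}(c+d)\star\Omega(s)\subseteq\Omega^{(2)}(s)\star\Omega(s)\star\Omega(s)\subseteq\Omega^{(2)}(sx). \]

\noindent\emph{Step 2.} We deduce that $\cK_{3a}(c(sx))\subseteq\Omega^{(2)}(sx)$. If $s$ is not quasi-trivial, then $c+2d=3d\le c(sx)$. If $s$ is quasi-trivial and $d\ge3$, then $c+2d=3d+1=c(sx)$. If $d=0$, then $c+2d=4=c(sx)$.

If $d=1$, then $c+2d=6$ and $c(sx)=4$, so we must still treat $\lambda=(3a-l,\gamma)$ with $l\in\{4,5\}$ and $\gamma\supseteq(2,1)$. Here $\Omega(s)$ contains $(a-1,1)$, and contains $(a-l+2,\alpha)$ for every $\alpha\vdash l-2$. By \eqref{eq:expand} and \eqref{eq:firstrow}, $Z^\lambda_{sx}\ge\sum_\alpha\langle\sch_{(1)}^2\sch_\alpha,\sch_\gamma\rangle$. This counts the ways of removing two boxes in succession from $\gamma$, and there are at least two.

\smallskip
\noindent\emph{Step 3.} To settle $sx$ it remains, by Proposition~\ref{prop:thin}, to consider non-thin $\lambda$ with $d(sx)\le\delta(\lambda)<c(sx)$. Then $sx$ is quasi-trivial.

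If $d(sx)=3^j\ge3$, we may take $\lambda=(3a-3^j,\gamma)$. By Lemma~\ref{lem:top}, $\lambda\in\Omega(sx)$ if and only if $\gamma\in\Omega(0^j)$. Since $0^j$ is settled, $\Omega(0^j)=\cP(3^j)\setminus\cY_{3^j}$, which gives (E1).

If $d(sx)\le1$, then $s=0^k$ and we may take $\lambda=(3a-3,2,1)$. This lies in $(a-3,2,1)\star(a)\star(a)$, and hence in $\Omega(sx)$ by Lemma~\ref{lem:triple}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:all-n}

In this section $\phi\in\Lin(P_n)$ corresponds to $\{s_1,\dots,s_R\}$, and $d=d(\phi)$ and $N=N(\phi)$.

%========================================================================
\subsection{Direct products}

\begin{lemma}\label{lem:thin-product}
If $R\ge2$, then parts (b) and (c) of Theorem~\ref{thm:main} hold for all thin partitions.
\end{lemma}

\begin{proof}
We show by induction on $R$ that $W(\phi)$ has maximum $n-2d$ and contains all smaller positive integers of the same parity. Let $W_1,W_2$ be the sets attached to $\{s_1,\dots,s_{R-1}\}$ and $\{s_R\}$, numbered so that their maxima satisfy $h_1\ge h_2\ge1$. By induction or Proposition~\ref{prop:thin}, $W_1$ never omits two consecutive non-negative terms of $h_1,h_1-2,\dots$.

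By the Clebsch--Gordan rule, $\max W(\phi)=h_1+h_2=n-2d$. Let $1\le j\le h_1+h_2$ have the parity of $n$. The list $|j-h_2|,|j-h_2|+2,\dots,j+h_2$ has at least two terms and starts at or below $h_1$. So it meets $W_1$, and the same rule gives $j\in W(\phi)$.

It remains to decide whether $0\in W(\phi)$, that is, whether $W_1\cap W_2\ne\emptyset$, when $R$ is even. We have $W(1^i)=\{1\}$, every other $W(s)$ contains $3$, and $1\notin W(s)$ exactly for $s=1^f0$ and $s=1^f00$. For $R=2$ the two sets are thus disjoint exactly in case (E3). For $R\ge4$ they meet, since the set attached to $\{s_1,\dots,s_{R-1}\}$ contains $1$ and $3$. The statement for hooks follows from \eqref{eq:hooks}.
\end{proof}

\begin{proposition}\label{prop:product}
If $R\ge2$, then $\cK_n(d+1)\setminus\Omega(\phi)$ consists of the exceptions \textup{(E4)}.
\end{proposition}

\begin{proof}
There is nothing to prove for $n\le5$. If $6\le n\le8$, two of the sequences have length $1$ and the rest are empty. If one of them is $1$, then $\Omega(\phi)$ contains every non-thin partition, because $(3,2,1)$ lies in $(2,1)\star(2,1)$ and in $(2,1)\star(3)$. Otherwise we use $\Omega(0)\star\Omega(0)=\cP(6)\setminus\{(3,2,1)\}$, which follows from Pieri's rule. Every partition of $7$ or $8$ contains a member of this set.

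Now let $n\ge10$. The hypothesis $4\le c<a/2$ of Proposition~\ref{prop:absorb} is inherited by the pair $(a+b,c+d(s))$. So we may apply that proposition to several factors $\Omega(s_i)$ in turn; we call this \emph{absorbing} them.

Suppose some $s_i\ne11$ has $d(s_i)\ge3$. Then $|s_i|\ge3$ or $s_i=10$, and $c(s_i)\le d(s_i)+1$. Starting from Theorem~\ref{thm:prime-power} for $s_i$ and absorbing the other factors gives $\cK_n(d+1)\subseteq\Omega(\phi)$.

We may therefore assume that every $s_i$ equals $11$ or has $d(s_i)\le1$. Among the sequences of length at least $2$, let $s_1$ have $d(s_1)$ maximal, and put $e=d-d(s_1)$.

\smallskip
\noindent\emph{Step 1. Depth at least $e+4$.} If $|s_1|\ge3$, then $c(s_1)=4$, and absorbing the other factors gives $\cK_n(e+4)\subseteq\Omega(\phi)$. If $|s_1|=2$, we obtain the same inclusion by applying Lemma~\ref{lem:nine}(b) to a pair $(s_1,s_i)\ne(00,1)$ with $i\ge2$ and absorbing the rest.

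Such a pair exists unless $\phi$ corresponds to $\{00,1\}$ or $\{00,1,1\}$. In the first case, Lemma~\ref{lem:nine}(b) shows that exactly $\{(4,4,4)\}^\circ$ is missing. In the second, let $\lambda\in\cK_{15}(6)$. By Proposition~\ref{prop:absorb}, $\lambda/(2,1)$ has a constituent in $\cK_{12}(5)$. If it lies in $\{(4,4,4)\}^\circ$, then \eqref{eq:noblock} and Lemma~\ref{lem:skew}(d) provide an adjacent one, which lies in $\{(5,4,3),(4,4,3,1)\}^\circ$. Hence $\lambda\in\Omega(\phi)$ by Lemma~\ref{lem:nine}(b).

\smallskip
\noindent\emph{Step 2. Smaller depth.} Let $\lambda=(n-l,\gamma)$ be non-thin of depth $l$, where $d<l\le e+3$. Then $s_1\ne11$, so every $d(s_i)$ is at most $1$.

Suppose $l-e\in\{2,3\}$, and choose $\alpha\subseteq\gamma$ of size $l-e$. The set $\Omega(s_1)$ contains all partitions of depth $2$ or $3$, and each other $\Omega(s_i)$ contains the partitions of depth $d(s_i)$. Since $\gamma$ arises from $\alpha$ by adding $e$ boxes, \eqref{eq:firstrow} gives $\lambda\in\Omega(\phi)$.

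Otherwise $l=e+1$ and $d(s_1)=0$. Then only sequences equal to $1$ contribute to $e$, so $e\le2$. As $l\ge3$, there are two of them and $\lambda=(n-3,2,1)$. We conclude from $(3,2,1)\in(2,1)\star(2,1)$, taking a single row from each remaining factor.
\end{proof}

%========================================================================
\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:top}, because degrees in $y$ add. Part (b) is contained in Proposition~\ref{prop:thin} and Lemma~\ref{lem:thin-product}. By Theorem~\ref{thm:prime-power}, Lemma~\ref{lem:thin-product} and Proposition~\ref{prop:product}, part (c) remains to be proved only for non-thin partitions $(N,\gamma)$ with $\gamma\vdash d$. There are none if $d=0$. So (c) holds for trivial characters, where it reads
\begin{equation}\label{eq:trivial}
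\Omega(\triv_{P_l})=\cP(l)\setminus\cY_l\qquad(l\ge1).
\end{equation}

Let $d>0$. Put $L_i=\{\gamma\mid(N(s_i),\gamma)\in\Omega(s_i)\}$ and $L=L_1\star\dots\star L_R$. By \eqref{eq:firstrow}, $(N,\gamma)\in\Omega(\phi)$ whenever $\gamma\in L$. For quasi-trivial $\phi$ the converse holds too, because $N(s_i)=M(s_i)$ for all $i$ and $\overline{F_\phi}=\prod_i\overline{F_{s_i}}$.

By Section~\ref{sec:prime-power}, $L_i=\Omega(0^j)$ if $s_i$ is quasi-trivial with $d(s_i)=3^j$, and $L_i=\cP(d(s_i))$ otherwise. Each $\Omega(0^j)$ is $0$-dense. By Lemma~\ref{lem:fill}, therefore, $L=\cP(d)$ as soon as a product of some of the $L_i$ equals $\cP(l)$ with $l\ge2$. This happens if some $s_i$ is not quasi-trivial. It also happens if three of the $d(s_i)$ equal $3^j$, since $F^3=\Theta_0(F)+2\Theta_1(F)$ gives
\[ \Omega(0^j)\star\Omega(0^j)\star\Omega(0^j)=\Omega(0^{j+1})\cup\Omega(0^j1)=\cP(3^{j+1}). \]

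In all other cases $\phi$ is quasi-trivial and the non-zero $d(s_i)$ form the ternary expansion of $d$. Then $L=\Omega(\triv_{P_d})=\cP(d)\setminus\cY_d$ by \eqref{eq:trivial}. The set $\cY_d$ is non-empty precisely for the expansions listed in (E1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:m}]
If $\phi$ has exceptions, then $m(\phi)+1$ is their least width, which is read off from the list. If it has none, then $\cB_n(N)\subseteq\Omega(\phi)$, and either $N=n$ or $(N+1,d-1)\notin\Omega(\phi)$ by Theorem~\ref{thm:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:c}]
All exceptions outside (E4) have width at least $n/2$, which gives the second inclusion. For $n\ge4$ the first follows from this bound, together with the values $m(\phi)\ge2n/9$ in the first two lines of Corollary~\ref{cor:m}. For $n\le3$ the set $\cB_n(\frac{2n}9)$ is empty.

A partition outside $\cB_n(\frac n2-1)$ is determined, up to conjugation, by the at most $\lceil n/2\rceil$ boxes outside its longest line. So there are at most $(n+3)\,|\cP(\lceil n/2\rceil)|$ such partitions. This is $o(|\cP(n)|)$ by the Hardy--Ramanujan estimate $\log|\cP(n)|\sim\pi\sqrt{2n/3}$.
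\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
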